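\documentclass[a4paper,11pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\Nn}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\arsinh}{arsinh}

\title{The optimal energy threshold for finite time blow-up\\ of the Willmore flow of figure-eight tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
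Rupp and Schlierf proved that the Willmore flow of a reflection symmetric figure-eight torus of revolution with energy at most $12\pi$ blows up in finite time. We replace rotational symmetry by a finite rotation group of sufficiently large order, and we bound the lifespan by a universal multiple of the squared area, up to and including the energy $12\pi$. We then show that $12\pi$ is optimal, already for tori of revolution: arbitrarily little above this energy there are symmetric figure-eight tori whose flow exists for all times.
\end{abstract}

{\small\noindent\textbf{Keywords and phrases:} Willmore flow, figure-eight torus, finite symmetry, optimal threshold, Palais--Smale sequence.

\noindent\textbf{MSC(2020):} 35B44 (primary); 53E40, 35B40 (secondary)}

\section{Introduction and main results}

Consider an immersion $f\colon\Sigma\to\R^3$ of a closed surface, with area measure $\mu$, unit normal $\vec N$, second fundamental form $A$ and mean curvature $H=\frac12\operatorname{tr}A$. Its \emph{Willmore energy} and area are
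\[
\W(f)=\int_\Sigma H^2\dd\mu,\qquad \A(f)=\int_\Sigma\dd\mu .
\]
With $A^0$ the trace-free part of $A$, the \emph{Willmore flow} is
\[
\partial_tf=-\nabla\W(f)=-(\Delta H+|A^0|^2H)\vec N .
\]
It exists globally and converges for spheres with $\W\le8\pi$ by the work of Kuwert--Sch\"atzle \cite{KS01,KS02,KS04}, and for tori of revolution with $\W\le 8\pi$ by Dall'Acqua--M\"uller--Sch\"atzle--Spener \cite{DMSS}. Above $8\pi$, the turning number of a profile curve can obstruct convergence \cite{Blatt,DMSS}. This obstruction says nothing about the maximal existence time $T_{\max}$.

Building on \cite{DMRS,MS}, Rupp and Schlierf \cite[Theorem~1.1]{RS} recently proved that $T_{\max}<\infty$ for tori of revolution with $\W\le12\pi$ whose profile curve has turning number zero and satisfies $\gamma(-x)=\operatorname{diag}(-1,1)\gamma(x)$. For $\W\le12\pi-\delta$ they obtain $T_{\max}\le T(\delta)\A(f_0)^2$, without control of $T(\delta)$ as $\delta\to0$.

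In this paper we remove the continuous symmetry, make the lifespan bound uniform, and determine the optimal energy threshold. Let $\Sp^1=\R/2\pi\mathbb Z$, let $\T^2=\Sp^1\times\Sp^1$, and let $R_\varphi$ be the rotation by $\varphi$ about $\R e_1$. Suppose that an immersion $f\colon\T^2\to\R^3$ satisfies
\begin{equation}\label{eq:sym}
f(x_1,x_2+2\pi/k)=R_{2\pi/k}f(x_1,x_2),\qquad f(-x_1,x_2)=\operatorname{diag}(-1,1,1)f(x_1,x_2).
\end{equation}
On the circles $\{x_1=0\}$ and $\{x_1=\pi\}$, the vector $\partial_1f$ is then a nonzero multiple of $e_1$. We call $f$ a \emph{$k$-symmetric figure-eight torus} if the sign of this multiple is the same on both circles. For a torus of revolution, this means that the turning number is even. So for every $k$ the class contains the tori of \cite{RS} and all their small perturbations satisfying \eqref{eq:sym}.

\begin{theorem}\label{thm:A}
There are $k_0\in\mathbb N$ and $C<\infty$ such that, for every $k\ge k_0$ and every $k$-symmetric figure-eight torus $f_0$ with $\W(f_0)\le12\pi$, the Willmore flow starting from $f_0$ satisfies
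\[
T_{\max}\le C\A(f_0)^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:B}
For every $\delta>0$ there is a torus of revolution $f_0$ with $\W(f_0)<12\pi+\delta$, whose profile curve has turning number zero and satisfies $\gamma_0(-x)=\operatorname{diag}(-1,1)\gamma_0(x)$, and for which $T_{\max}=\infty$.

As $t\to\infty$, the energy decreases to $12\pi$ and the surfaces converge to the union of the three spheres $\partial B_1(\pm e_1)$ and $\partial B_2(0)$, in Hausdorff distance and locally in $C^3$ away from the axis. The three necks at the points of contact have radii $\exp(-e^{\beta t+o(t)})$, where $\beta\in(0,\frac34)$ is the eigenvalue in Lemma~\ref{lem:eig}.
\end{theorem}

Thus $12\pi$ cannot be increased, either in Theorem~\ref{thm:A} or in \cite[Theorem~1.1]{RS}. The supremum of $T_{\max}/\A(f_0)^2$ over initial energies at most $E$ is bounded for $E\le12\pi$ and jumps to infinity for $E>12\pi$. Our proof does not give a numerical value for $k_0$, and we do not decide whether Theorem~\ref{thm:A} holds for small $k$.

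The starting point is a classification of symmetric Palais--Smale sequences in an energy range that includes $12\pi$. By \cite[Theorem~3.1]{RS}, there are none with turning number zero and $\W\le12\pi-\delta$. We show that the only possible limit is the above configuration of three spheres, and that the neck radii are at most $\exp(-c/\|\nabla\W\|_{L^2})$. As in \cite{RS}, the Noether quantity of translations along the axis is the main tool. The exponential bound resembles Topping's estimates for almost harmonic maps \cite{Top}. It gives a gradient inequality that degenerates only logarithmically at $12\pi$, and an averaging argument extends this inequality to $k$-symmetric tori. Theorem~\ref{thm:A} then follows by the area growth argument of \cite{RS}.

For Theorem~\ref{thm:B}, we compare the flow with the linearized flow of three spheres that are constrained to stay in contact. The Lagrange multiplier of a contact is comparable to $1/\log(1/\lambda)$, where $\lambda$ is the radius of the neck. So the necks remain open while the multipliers remain positive, and they are positive for the slowest decaying mode. However, turning number zero forces the two outer necks to be strongly unstable. We prove that the logarithmic decay rate of $\|\nabla\W\|_{L^2}$ is almost monotone, uniformly in the neck radii. This is a nonlinear version of the Dirichlet quotient argument of \cite{BT}. A shooting argument of Wa\.zewski type \cite{Waz} then selects a solution that avoids the instability.

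\section{Preliminaries}

\subsection{Surfaces of revolution}

Let $\gamma=(z,r)$ be an immersed curve in the hyperbolic plane $\R\times(0,\infty)$ and let $f_\gamma$ be its surface of revolution. We use the hyperbolic arclength $s$ and write $\gamma_s=r(\cos\theta,\sin\theta)$ and $\nu=(-\sin\theta,\cos\theta)$. The hyperbolic curvature $\kappa$ and the mean curvature are given by
\[
\kappa=\cos\theta+\theta_s,\qquad h:=rH=\tfrac12(\cos\theta-\theta_s).
\]
The Willmore flow moves $\gamma$ in direction $\nu$ with speed
\begin{equation}\label{eq:v}
v=\frac1{r^2}\Big(H_{ss}+\frac12\kappa^2H\Big)=-\frac1{4r^3}\big(2\kappa_{ss}+\kappa^3-2\kappa\big),
\end{equation}
see \cite[Section~2.1]{RS}. Set
\[
y=r\sin\theta,\quad F=r\cos\theta,\quad U=H_s+H\sin\theta,\quad q=U\sin\theta-H+FH^2,\quad D=zq+ryH^2-FU .
\]
Here $4q$ is the Noether quantity $P_\gamma$ of \cite{RS}, and $D$ is its analog for dilations. Differentiating, with $\theta_s=\cos\theta-2rH$ and \eqref{eq:v}, gives
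\begin{gather}
y_s=r(1-2HF),\qquad F_s=2rHy,\qquad z_s=F,\qquad U_s=q+FH^2-2r^2H^3+r^2v,\label{eq:sys}\\
q_s=r^2v\sin\theta,\qquad D_s=-r^2v\,\gamma\cdot\nu,\label{eq:noether}\\
h_s=rU,\qquad h_{ss}-h+2h^3=2rq+r^3v.\label{eq:h}
\end{gather}

We call a closed curve \emph{symmetric} if $\gamma(-x)=(-z(x),r(x))$. At the two fixed points of $x\mapsto-x$ we then have $z=y=U=D=0$. The \emph{half curve} runs from one fixed point to the other. For even functions we put
\[
\langle w,\tilde w\rangle=\int_{\text{half curve}}w\tilde w\,r^2\dd s,\qquad \|w\|^2=\langle w,w\rangle,\qquad V=\|v\|.
\]
Thus $\A(f_\gamma)=4\pi\|1\|^2$, $\W(f_\gamma)=4\pi\|H\|^2$ and $\|\nabla\W(f_\gamma)\|_{L^2}^2=4\pi V^2$. By \eqref{eq:noether},
\begin{equation}\label{eq:orth}
\langle v,\gamma\cdot\nu\rangle=0 .
\end{equation}

\subsection{Hyperbolic elastica}

A curve with $v=0$ is an \emph{elastica}. We need two consequences of the classification by Langer and Singer \cite{LS1}, \cite[Theorem~3]{LS2}; see also \cite[Theorem~1 and Section~3]{Man}.

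\begin{proposition}\label{prop:el}
\textup{(i)} An elastica defined for all $s\in\R$ with $\int\kappa^2\dd s<\infty$ is a vertical line or a catenary, with $h=0$; or a semicircle centered on the axis, with $\int h^2\dd s=2$ and $q=0$; or the profile of an inverted catenoid, with $\int h^2\dd s=4$ and $q\neq0$. In the last two cases, $h\to0$ and $\sin\theta\to\mp1$ as $s\to\pm\infty$.

\textup{(ii)} There is $E_0\in(12\pi,16\pi)$ such that no closed elastica with even turning number has $\W(f_\gamma)\le E_0$.
\end{proposition}

\begin{proof}
In (i) the classification gives $\kappa=0$ or $\kappa=\pm2/\cosh(s+a)$. So the curve is a geodesic or a M\"obius image of a catenary. The integrals follow from
\begin{equation}\label{eq:gauss}
h^2=\tfrac14\kappa^2-(\sin\theta)_s .
\end{equation}
If $q=0$ and $h\not\equiv0$, then \eqref{eq:h} gives $h=\pm1/\cosh(s+a)$ and $\int h^2\dd s=2$. Hence $q\ne0$ for inverted catenoids.

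A closed elastica is an $m$-fold circle, with $\W=2\pi^2m$, or is congruent to a curve $\gamma_{m,n}$ with $m\ge2$ and $1<2m/n<\sqrt2$. The latter closes up after $n$ periods of $\kappa=\frac{2}{\sqrt{2-p^2}}\operatorname{dn}\big(\frac{s}{\sqrt{2-p^2}},p\big)$. Each period contributes $4\pi E(p)/\sqrt{2-p^2}$ to $\W=\frac\pi2\int\kappa^2\dd s$. This exceeds $4\pi$, since the elliptic integral $E(p)$ is the length of a quarter ellipse with chord $\sqrt{2-p^2}$. Now $n\ge3$, and $n=3$ forces $m=2$. Any $E_0>12\pi$ below $4\pi^2$ and below the energy of $\gamma_{2,3}$ therefore works.
\end{proof}

\subsection{Symmetric Palais--Smale sequences}

Let $\Nn_\eps$ be the set of smooth symmetric curves with even turning number such that
\[
\W(f_\gamma)\le E_0,\qquad|\A(f_\gamma)-24\pi|\le\eps,\qquad V\le\eps .
\]
Constants $c,C$ and limits as $\eps\to0$ are always uniform on $\Nn_\eps$.

\begin{lemma}[Convergence to three spheres]\label{lem:PS}
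Let $\gamma\in\Nn_\eps$ with $\eps$ small. After possibly reversing the orientation and exchanging the fixed points, $r$ has exactly four critical points $x_0<x_a<x_1<x_b$ on the half curve $[x_0,x_b]$, with minima at $x_0$ and $x_1$. Put
\[
\lambda_i=r(x_i),\qquad L_i=\log(1/\lambda_i),\qquad\tau_i=\cos\theta(x_i)\in\{\pm1\},\qquad q_i=q(x_i).
\]
As $\eps\to0$, the half curve converges, uniformly and locally in $C^3$ away from the axis, to the semicircle from $(0,0)$ to $(2,0)$ followed by the quarter circle about the origin from $(2,0)$ to $(0,2)$. The turning number is $\frac12(\tau_0+2\tau_1-1)$. Moreover,
\begin{gather}
|H|+|U|\le C,\qquad|q|\le CV,\qquad q_0L_0\to1,\qquad q_1L_1\to\tfrac14,\label{eq:PS}\\
\W(f_\gamma)\to12\pi,\qquad\W(f_\gamma)\ge12\pi-C(\lambda_0+\lambda_1).\label{eq:PSW}
\end{gather}
\end{lemma}

\begin{proof}
We consider $\gamma_j\in\Nn_{\eps_j}$ with $\eps_j\to0$, pass to subsequences freely, and omit the index. Integrals are over the whole curve unless stated otherwise.

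\emph{Step 1: local limits.} Integrating $(\sin\theta)_s=\cos^2\theta-2h\cos\theta$ gives $\int\cos^2\theta\dd s\le4\int h^2\dd s\le C$. Hence $\theta_s$ and $\kappa$ are bounded in $L^2(\mathrm ds)$, and by Fenchel's theorem the hyperbolic length is bounded below. Integrating $y_s$ gives $\int r\dd s\le C\max r$. Since $\int r^2\dd s\to12$ and $|(r^2)_s|\le2r^2$, we get $c\le\max r\le C$.

By \eqref{eq:v}, $2\kappa_{ss}+\kappa^3-2\kappa\to0$ in $L^2(\mathrm ds)$. As in \cite[Lemma~2.6]{RS}, the interpolation inequality $\|\kappa^3\|_{L^2}\le C(1+\|\kappa_{ss}\|_{L^2}^{1/2})$ bounds $\kappa$ in $W^{2,2}$. So, if arbitrary base points are moved to $(0,1)$ by translation and dilation, the curves subconverge in $C^3_{\rm loc}$ to an elastica. The length tends to infinity by Proposition~\ref{prop:el}(ii), so all limits are as in Proposition~\ref{prop:el}(i). The function $q$ is bounded at a maximum of $r$, and its oscillation is at most $CV$ by \eqref{eq:noether}. Hence $q\to q_\infty\in\R$ uniformly.

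\emph{Step 2: lobes and gaps.} Call a limit with $h\not\equiv0$ a \emph{lobe}, and call the value of $r$ at its base point its size. Each lobe contributes at least $2$ to $\int h^2\dd s\le E_0/2\pi<8$. We may therefore choose a maximal family of lobes whose base points have diverging mutual distances. One of them contains the maximum of $r$. Remove the intervals of radius $R$ about the base points and call the remaining arcs \emph{gaps}. We write $o_R(1)$ for quantities that vanish when first $j\to\infty$ and then $R\to\infty$.

By maximality, $h=o_R(1)$ on the gaps. So $y$ increases strictly along a gap, from negative to positive values. Its only zero is a minimum of $r$, the \emph{waist}. The radius $\lambda$ of the waist is negligible compared with the sizes of the adjacent lobes. Since $1-|\sin\theta|\le\cos^2\theta$ has bounded integral,
\begin{equation}\label{eq:exp}
c\lambda e^{|s|}\le r\le\lambda e^{|s|},
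\end{equation}
where $s$ is measured from the waist. In particular, the Euclidean length of each side of a gap is $o_R(1)$ times the size of the adjacent lobe.

Testing \eqref{eq:h} with $h$ gives $\int_{\rm gap}h^2\dd s\le C\sup_{\rm gap}|h|=o_R(1)$. On a gap we have $|H|\le2(|U|+|q|)$ and $|q-q_\circ|\le CrV$, where $q_\circ$ is the value at the waist. Also $FH^2-2r^2H^3=(h\cos\theta-2h^2)H$. Thus \eqref{eq:sys} and Cauchy--Schwarz give, for $s'<s$ in a gap,
\begin{equation}\label{eq:gap}
|U(s)-U(s')-q_\circ(s-s')|\le o_R(1)\Big(1+\sup_{[s',s]}|U|\Big).
\end{equation}
Let $\ell\to\infty$ be the length of the gap and fix $R$ large. If $U$ is bounded at one end, \eqref{eq:gap} implies $\sup|U|\le C(1+|q_\circ|\ell)$. If it is bounded at both ends, then $|q_\circ|\ell+\sup|U|\le C$.

\emph{Step 3: all lobes are semicircles.} A lobe whose size tends to zero has $q=0$ by scaling, so it is a semicircle. It remains to exclude $q_\infty\ne0$. In that case there is exactly one inverted catenoid, of size comparable to one, and at most one semicircle, of radius $\rho\to0$. If there is no semicircle, then $U$ is bounded at both ends of the only gap. This contradicts $|q_\circ|\ell\to\infty$.

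If there is a semicircle, the symmetry preserves it, so it contains a fixed point, where $z=D=0$. Integrating \eqref{eq:noether} up to the next waist gives $|zq-FU|\le C\rho^2V$ there, while $|z|=(1+o(1))\rho$. Hence $\rho\le C\lambda|U|$ at the waist. This gap ends at the inverted catenoid, so $|U|\le C\log(1/\lambda)$ on it by \eqref{eq:exp} and Step~2. At its other end, $|U|\ge c/\rho$. Thus $1\le C\lambda\log^2(1/\lambda)$, which is impossible.

\emph{Step 4: the configuration.} Since the curve is closed, the signed diameters of the lobes sum to $o(1)$. This excludes a single lobe. Up to $o_R(1)$, the angle $\theta$ changes by $-\pi\sgn H$ along a lobe and by $\pi\tau$ along a gap, where $\tau=\cos\theta$ at the waist. The symmetry preserves $H$ and $\tau$. Two lobes would have opposite signs of $H$. Each would then be preserved, the waists would be exchanged, and the turning number would be $\pm1$.

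So there are three lobes. One is preserved and the other two are exchanged. Closedness and the normalization of the area give the radii $2,1,1$. We orient the curve such that $H\to1$ on the small lobes and $H\to-\frac12$ on the large one. This proves the convergence, the formula for the turning number, and $\W\to12\pi$.

Now $U$ is bounded at both ends of every gap, so $U$ and $H$ are bounded everywhere. On a semicircle $U=H\sin\theta$. Hence \eqref{eq:exp} and \eqref{eq:gap} show that $2q_iL_i$ tends to the sum of the mean curvatures of the adjacent lobes, that is, to $2$ for $i=0$ and to $\frac12$ for $i=1$. From $|D(x_1)|\le CV$ we get $q_1\le C(V+\lambda_1)$. As $\lambda_1=o(q_1)$, this proves \eqref{eq:PS}.

Finally, $F_s=H(r^2)_s$ gives $|F|\le C(\lambda_i+r^2)$ near $x_i$. So $\cos^2\theta\le C\lambda_i$ at the points near $x_i$ where $r=\sqrt{\lambda_i}$. Integrating $h^2\ge-(\sin\theta)_s$ over the three lobes, extended to these points, gives \eqref{eq:PSW}.
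\end{proof}

\subsection{Averaging tori with a finite symmetry}

\begin{lemma}\label{lem:avg}
There are $k_0$ and $C$ with the following property. Let $f$ be a $k$-symmetric figure-eight torus with $k\ge k_0$, $\W(f)\le12\pi$ and $\A(f)\|\nabla\W(f)\|_{L^2}\le1$. Then there is a symmetric curve $\gamma$ with even turning number such that
\[
\W(f_\gamma)\le\W(f),\qquad\A(f_\gamma)\|\nabla\W(f_\gamma)\|_{L^2}\le C\A(f)\|\nabla\W(f)\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Scale to $\A(f)=1$, and let $(z,r,\varphi)$ be the cylindrical coordinates of $f$. All constants are independent of $k$, which is taken large.

\emph{Step 1: curvature bound.} A point on the axis would have at least $k$ preimages, so $r>0$ by the Li--Yau inequality \cite{LY}. Simon's diameter and area ratio bounds \cite[Section~1]{Simon} give $r\le C$ and $\mu(f^{-1}(B_\rho))\le C\rho^2$. A ball of radius $\delta r(x)$ about $f(x)$ has at least $c\min(k,1/\delta)$ disjoint images under the rotation group, and $\int|A|^2\dd\mu=4\W(f)$. So $\int|A|^2\dd\mu$ over its preimage is as small as we wish if $\delta$ is small and $k$ is large. By \cite[Theorem~2.10]{KS01}, smallness of $\int_{f^{-1}(B_\rho)}|A|^2\dd\mu$ implies $|A|^2\le C(\|\nabla\W\|_{L^2}+\rho^{-2})$ on $f^{-1}(B_{\rho/2})$. Hence $r|A|\le C$. For a fixed small $\delta$, the intrinsic disc $\mathcal D_x$ of radius $\delta r(x)$ about $x$ is therefore a graph of small slope over the tangent plane.

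\emph{Step 2: graph representation.} Let $g(x_1,x_2)=(x_1,x_2+2\pi/k)$. Since $|f(gx)-f(x)|\le2\pi r/k$, the intrinsic distance of $x$ and $gx$ is either at most $Cr/k$ or at least $\delta r$. By connectedness, the same alternative holds for all $x$. Suppose it is the second, and take $x$ on the circle $\{x_1=0\}$. This circle is a geodesic fixed by the reflection, so it meets each $\mathcal D_{g^jx}$ in a single diameter. The $k$ points $g^jx$ are therefore $\delta r$-separated. This puts area at least $ckr^2$ into a ball of radius $2r$, a contradiction.

So the first alternative holds. The chord from $f(x)$ to $f(gx)$ is then almost tangent, which gives $|\vec N\cdot e_\varphi|\le C/k$. Thus $\varphi\colon\T^2\to\Sp^1$ is a submersion. Take a component of a fiber, say of $\{\varphi=0\}$, through a point of $\{x_1=0\}$. Its image is a symmetric immersed curve with bounded hyperbolic curvature. Mollifying at a small fixed hyperbolic scale yields a symmetric curve $\gamma_\circ=(z_\circ,r_\circ)$ that is $C^1$-close to it and whose curvature is bounded with all derivatives.

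Follow the fiber component along $\nabla\varphi/|\nabla\varphi|^2$ for $0\le\varphi\le2\pi/k$. The resulting curves are normal graphs
\[
\gamma_\circ(s)+u(s,\varphi)\,r_\circ(s)\nu_\circ(s).
\]
The map $g$ sends the point of $\T^2$ with coordinates $(s,0)$ to the one with coordinates $(s,2\pi/k)$, since both candidates have the same image and lie in one disc $\mathcal D_x$. So the coordinates extend equivariantly to a covering of $\T^2$ by a torus. This covering preserves $\varphi$ and is injective on $\{\varphi=0\}$, so it is a diffeomorphism. The function $u$ is even in $s$, $2\pi/k$-periodic in $\varphi$, small in $C^1$ and bounded in $C^2$. The two fixed points of $\gamma_\circ$ correspond to the two fixed circles. By the sign condition, $\gamma_\circ$ has the same tangent direction at both, so its turning number is even.

\emph{Step 3: averaging.} Let $\bar u(s)$ be the mean of $u$ in $\varphi$, and put $w=u-\bar u$ and $\gamma=\gamma_\circ+\bar ur_\circ\nu_\circ$. The areas of $f$ and $f_\gamma$ are comparable. For graphs as above, $\mathcal P(u)=r_\circ^3(\Delta H+|A^0|^2H)$ has the form
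\[
\mathcal P(u)=\mathsf a(s,u,\nabla u)\cdot\nabla^4u+\mathsf b(s,u,\nabla u,\nabla^2u)\cdot\nabla^3u+\mathsf c(s,u,\nabla u,\nabla^2u).
\]
It is uniformly elliptic with uniformly smooth coefficients, and $\|\nabla\W\|_{L^2}^2$ is comparable to $\int\mathcal P(u)^2r_\circ^{-4}\dd s\dd\varphi$. Interior estimates bound $u$ in $W^{4,2}(\mathcal C)$ on every cylinder $\mathcal C$ of unit length in $s$. Consequently,
\[
\mathcal P(u)-\mathcal P(\bar u)=\mathsf a(s,\bar u,\nabla\bar u)\cdot\nabla^4w+\mathcal R,\qquad\|\mathcal R\|_{L^2(\mathcal C)}\le C\big(\|w\|_{C^2(\mathcal C)}+\|w\|_{W^{3,2}(\mathcal C)}\big).
\]
Since $\|w\|_{L^2(\mathcal C)}\le k^{-1}\|\partial_\varphi w\|_{L^2(\mathcal C)}$, interpolation gives $\|\mathcal R\|_{L^2(\mathcal C)}\le o(1)\|w\|_{W^{4,2}(\mathcal C)}$ as $k\to\infty$. Now $\mathcal P(\bar u)$ is the mean of $\mathcal P(u)-\mathcal R$ in $\varphi$, and $\mathsf a\cdot\nabla^4w$ is its part with mean zero. Apply the interior estimate to $w$ and sum over the cylinders with the weight $r_\circ^{-4}$, which is comparable on adjacent cylinders. After absorbing, the weighted $W^{4,2}$-norm of $w$ is at most $C\|\nabla\W(f)\|_{L^2}$. Hence $\|\nabla\W(f_\gamma)\|_{L^2}\le C\|\nabla\W(f)\|_{L^2}$.

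Finally, consider the energy of the graph of $\bar u+tw$ for $0\le t\le1$. Its derivative at $t=0$ vanishes, as $w$ has mean zero. Since $H$ is an elliptic expression that is affine in $\nabla^2u$, its second derivative is at least $c\|w\|_{W^{2,2}}^2-C\|w\|_{L^2}^2$. This is nonnegative for large $k$, so $\W(f_\gamma)\le\W(f)$.
\end{proof}

\section{The flow near the three spheres}\label{sec:lin}

This section is needed only for Theorem~\ref{thm:B}. Throughout, $\eps$ is small and $\gamma\in\Nn_\eps$ has turning number zero. So $\tau_0=-1$ and $\tau_1=1$. By \eqref{eq:PS} we have $V\ge c/L_i$, and therefore
\begin{equation}\label{eq:tiny}
\lambda_i^aL_i^b=o(V)\qquad\text{for all fixed }a>0,\ b\in\R.
\end{equation}

\subsection{The limiting eigenvalue problem}

A function $w$ on the limiting half curve defines axisymmetric functions on $\partial B_1(e_1)$ and $\partial B_2(0)$, the second one even in $z$. Let $\mathcal H$ be the space of those $w$ for which both are of class $W^{2,2}$ and which satisfy the contact conditions
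\begin{equation}\label{eq:contact}
w(x_0)=0,\qquad w(x_1-)+w(x_1+)=0.
\end{equation}
Expand the two functions in Legendre polynomials as $\sum a_lP_l(z-1)$ and $\sum b_lP_l(z/2)$, with $b_l=0$ for odd $l$. With $\beta_l=\frac12(l-1)l(l+1)(l+2)$,
\[
\|w\|^2=\sum_l\frac{2a_l^2+4b_l^2}{2l+1},\qquad Q_*(w):=\tfrac12\langle\Delta w,(\Delta+2H^2)w\rangle=\sum_l\beta_l\frac{2a_l^2+b_l^2/4}{2l+1}.
\]
The form $Q_*\ge0$ has discrete spectrum on $\mathcal H$. Its kernel is spanned by $\phi_0=\gamma\cdot\nu$, which has $a_0=a_1=1$ and $b_0=-2$. Define
\[
\bar q_0(w)=-a_0+\tfrac13a_1,\qquad\bar q_1(w)=-a_0-\tfrac13a_1 .
\]

\begin{lemma}\label{lem:eig}
The least positive eigenvalue $\beta$ of $Q_*$ is simple and less than $\frac34$. It has a normalized eigenfunction $\phi_1$ such that $\bar q_i:=\bar q_i(\phi_1)$ satisfy $0<\bar q_0<\bar q_1$.
\end{lemma}

\begin{proof}
Consider the function that equals $0$ on the small sphere and $P_2-1$ on the large one. On the plane spanned by it and $\phi_0$ we have $Q_*(w)<\frac34\|w\|^2$ for $w\ne0$. Hence $\beta<\frac34$.

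For an eigenfunction, there are Lagrange multipliers $p_0,p_1$ for \eqref{eq:contact} such that
\[
(\beta_l-\beta)a_l=\tfrac\beta2(2l+1)\big(p_1+(-1)^lp_0\big),\qquad\big(\tfrac{\beta_l}{16}-\beta\big)b_l=\tfrac\beta4(2l+1)p_1\quad(l\text{ even}).
\]
So $(p_0,p_1)$ determines the eigenfunction, and the equations for $a_0,a_1$ say $p_i=\bar q_i(w)$. The condition $\sum(-1)^la_l=0$ becomes
\[
\Big(\frac4\beta-S_+\Big)p_0=\Big(\frac2\beta+S_-\Big)p_1,\qquad S_\pm=\sum_{l\ge2}\frac{(\pm1)^l(2l+1)}{\beta_l-\beta}.
\]
The series $\sum_{l\ge2}(2l+1)/\beta_l$ telescopes to $\frac23$, and $\beta_l-\beta\ge\frac{15}{16}\beta_l$ for $l\ge2$. So $|S_\pm|<1$. As $2/\beta>2$, we get $4/\beta-S_+>2/\beta+S_->0$, which proves the claim.
\end{proof}

\subsection{Linear estimates}

We first fix a parametrization. In the $(y,F)$-plane, the limiting half curve consists of arcs of the circles $F=H(y^2+F^2)$, $H\in\{1,-\frac12\}$, which touch at the origin. Parametrize it by a regular $C^1$-curve $\Gamma(x)$, smooth away from $x_1$, with $y=x-x_i$ near $x_0,x_1$ and $y$ affine near $x_a,x_b$. Fix a smooth transversal vector field $\mathbf e(x)$ that equals $(0,1)$ near these four points. By Lemma~\ref{lem:PS} and \eqref{eq:sys}, the curve $(y,F)$ associated with $\gamma$ is $C^1$-close to $\Gamma$. We parametrize $\gamma$ such that $(y,F)(x)-\Gamma(x)$ is a small multiple of $\mathbf e(x)$. Put
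\[
X=(y,F,z),\qquad\sigma=|\gamma_x|,\qquad m=\sigma r,\qquad\text{so that }r^2\dd s=m\dd x .
\]

The \emph{$i$-th neck} is the region $|y|\le\delta$ about $x_i$, for a small fixed $\delta$. For $i=0$ it is completed by reflection. In a neck, a prime denotes $\partial_y$. There $\sigma=(1-2HF)^{-1}$, $r^2=y^2+F^2$, and
\begin{equation}\label{eq:neck}
\begin{gathered}
F'=2\sigma Hy,\qquad z'=\sigma F/r,\qquad q'=\sigma yv,\qquad H-FH^2=Uy/r-q,\\
U'=\frac qr+\sigma\big[(2Hq+H^2)\cos\theta-2rH^3+rv\big].
\end{gathered}
\end{equation}
With $\varrho=(y^2+\lambda_i^2)^{1/2}$, the bounds \eqref{eq:PS} give
\begin{equation}\label{eq:static}
\begin{gathered}
F=\tau_i\lambda_i+O(y^2),\qquad r=\varrho(1+O(\varrho)),\qquad\sigma=1+O(r),\\
|q-q_i|\le CrV,\qquad|\cos\theta|\le C(\lambda_i/r+r).
\end{gathered}
\end{equation}

A dot denotes the derivative along a smooth family of symmetric curves parametrized in this way. The normal speed of such a \emph{variation} is
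\[
w=\dot\gamma\cdot\nu=n\cdot\dot X,\qquad n=n(\theta)=(\cos\theta\sin\theta,\cos^2\theta,-\sin\theta).
\]
It determines the variation, since $\mathbf e$ is transversal. We set
\begin{gather*}
d_i=\sqrt{q_i/\lambda_i}\,\dot\lambda_i,\qquad\X^2=\|w\|^2+\|\dot H\|^2+d_0^2+d_1^2,\qquad\M=\|w\|+\|\dot v\|,\\
\omega=|\dot r|/r+|\dot\theta|+|\dot\sigma|/\sigma+r|\dot H| .
\end{gather*}
In the necks we have $\dot y=0$, the function $\omega$ is comparable to $|\dot F|/r+r|\dot H|$, and
\begin{equation}\label{eq:lin}
\dot F'=2\sigma^2y(\dot H+2H^2\dot F),\qquad\dot z'=\sigma\frac{y^2}{r^3}\dot F+\frac Fr\dot\sigma,\qquad\dot\sigma=2\sigma^2(F\dot H+H\dot F).
\end{equation}

\begin{lemma}\label{lem:X}
On every compact interval $I$ not containing $x_0,x_1$,
\begin{equation}\label{eq:macro}
\|\dot X\|_{W^{1,2}(I)}\le C_I\X,\qquad\|(\dot X,\dot H,\dot U)\|_{W^{1,2}(I)}\le C_I\M .
\end{equation}
Moreover, $\sup|\dot X|+\|\omega\|\le C\X$, and in the $i$-th neck
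\begin{equation}\label{eq:Fz}
|\dot F-\tau_i\dot\lambda_i|\le Cr\X,\qquad\dot z=\dot z(x_i)+\tau_i\dot\lambda_i\sgn(y)\log\frac r{\lambda_i}+O(|\dot\lambda_i|+r\X).
\end{equation}
\end{lemma}

\begin{proof}
On $I$, the choice of parametrization expresses $\sigma$ as a smooth function of $(x,X,H)$. So \eqref{eq:sys} is a regular ODE for $X$ with source $H$. Together with $H_s=U-H\sin\theta$, it is also a regular ODE for $(X,H,U)$ with source $v$. Linearizing gives \eqref{eq:macro} with the supremum norm of the unknown added on the right. If this term could not be dropped, compactness would give a nonzero solution of the linearized system on a circular arc with $w=0$. Such a solution is an infinitesimal reparametrization, and it vanishes because $\mathbf e$ is transversal. This proves \eqref{eq:macro}.

In a neck, $|\int_0^yr|\dot H|\dd y|\le Cr\|\dot H\|$ and $\int_0^y\sigma y^2r^{-3}\dd y=\sgn(y)\log(r/\lambda_i)+O(1)$. So \eqref{eq:Fz} follows from \eqref{eq:lin} and Gronwall's inequality. The remaining bounds follow since $L_i|\dot\lambda_i|\le C\lambda_i^{1/2}L_i^{3/2}\X$.
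\end{proof}

The next lemma is the linearization of the relation between $q_i$ and $L_i$ in \eqref{eq:PS}.

\begin{lemma}\label{lem:M}
We have $\X+|\dot q_i|\le C\M$ and $|\dot\lambda_i|\le C\lambda_iL_i^2\M$. In the $i$-th neck, with $\Lambda=\log(1/r)$,
\[
|\dot F|\le C(\lambda_iL_i^2+r^2\Lambda)\M,\qquad\omega+|\dot H|+|\dot U|+|\dot q|\le C\Lambda^2\M .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_i$, $L=L_i$ and $S=\sup_{|y|\le\delta}(|\dot U|/\Lambda+|\dot q|)$. In this proof $C$ is independent of $\delta$. The algebraic relation in \eqref{eq:neck} gives $|\dot H|\le C\Lambda S+C(1+\lambda/r^2)|\dot F|$. By \eqref{eq:lin} and Gronwall's inequality,
\begin{equation}\label{eq:S}
|\dot F-\tau_i\dot\lambda|\le C(r|\dot\lambda|+r^2\Lambda S),\qquad r|\dot H|+|\dot\sigma|\le C(|\dot\lambda|+r\Lambda S).
\end{equation}
The equation for $q$ and \eqref{eq:macro} at $y=\delta$ then give
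\[
|\dot q-\dot q_i|/r+|\dot q|\le C_\delta(\M+VS+|\dot\lambda|).
\]
Let $\mathcal E$ stand for any quantity bounded in absolute value by $C_\delta(\M+VS+L|\dot\lambda|)+C\delta\log(1/\delta)S$. The variation of the second summand of $U'$ in \eqref{eq:neck} is bounded by a constant times
\[
(\lambda/r+r)(|\dot H|+|\dot q|+|\dot\sigma|)+|\dot F|/r+r|\dot v|+(|\dot F|+r|\dot\sigma|)|v| .
\]
By \eqref{eq:S}, its integral over the neck is of type $\mathcal E$. By \eqref{eq:static} and \eqref{eq:S}, the variation of $q/r$ is
\[
\frac{\dot q}r-\frac{qF\dot F}{r^3}=\frac{\dot q_i}\varrho-\frac{q_i\lambda\dot\lambda}{\varrho^3}+O\Big(|\dot q_i|+\frac{|\dot q-\dot q_i|+|\dot\lambda|}r+\Lambda S\Big).
\]
Integrating, we obtain
\[
\dot U(y)=\dot U(0)+\dot q_i\arsinh\frac y\lambda-q_i\frac{\dot\lambda}\lambda\,\frac y\varrho+\mathcal E .
\]
At $y=\pm\delta$ the left side is at most $C_\delta\M$ in absolute value. Adding and subtracting these two equations gives $\dot U(0)=\mathcal E$ and $q_i\dot\lambda/\lambda=L\dot q_i+\mathcal E$. Since $q_i\ge c/L$ and $|\arsinh(y/\lambda)-Ly/\varrho|\le C\Lambda$, we conclude that $S+|\dot\lambda|/(\lambda L^2)$ is of type $\mathcal E$. Choosing first $\delta$ and then $\eps$ small, we can absorb and get $S+|\dot\lambda|/(\lambda L^2)\le C\M$. All claims follow from this, \eqref{eq:S}, \eqref{eq:macro} and $\lambda L^2\le r\Lambda^2$.
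\end{proof}

\subsection{The second variation}

We regard the first three equations in \eqref{eq:sys} as constraints $X_x=B(Y)$ on $Y=(X,H,\sigma)$, with multipliers $\Pi$. Precisely, with $r=(y^2+F^2)^{1/2}$, let
\[
B(Y)=\sigma(1-2HF,\,2Hy,\,F/r),\qquad K(Y,\Pi)=\sigma rH^2-\Pi\cdot B(Y),
\]
and along a curve put $\Pi=(q\cos\theta-rH^2,\,U-q\sin\theta,\,-q)$. Substituting \eqref{eq:sys} and \eqref{eq:noether} shows that, in any parametrization,
\begin{equation}\label{eq:ham}
\partial_HK=\partial_\sigma K=0,\qquad\partial_XK=\Pi_x-vmn .
\end{equation}
Differentiating along a variation gives, for every vector $\tilde Y=(\tilde X,\tilde H,\tilde\sigma)$,
\begin{equation}\label{eq:ham2}
\partial_Y^2K(\dot Y,\tilde Y)=\dot\Pi\cdot\partial_YB\,\tilde Y+\big(\dot\Pi_x-\partial_t(vmn)\big)\cdot\tilde X .
\end{equation}
At the ends of the half curve we have $y=z=\Pi_2=0$, so the boundary terms $\dot\Pi\cdot\dot X$ and $\dot\Pi\cdot\ddot X$ vanish. Hence
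\begin{equation}\label{eq:Q}
Q(w):=\int\partial_Y^2K(\dot Y,\dot Y)\dd x=-\int\partial_t(vmn)\cdot\dot X\dd x .
\end{equation}

\begin{lemma}\label{lem:Q}
Consider variations of curves $\gamma_j\in\Nn_{\eps_j}$, $\eps_j\to0$, with $\X_j\le C$. Along a subsequence, $w_j\to w\in\mathcal H$ boundedly and locally uniformly away from $x_0,x_1$, and $\dot H_j$ converges weakly to $\dot H_w=-\frac12(\Delta+2H^2)w$. Moreover,
\begin{equation}\label{eq:Qlim}
Q(w_j)=Q_*(w)+2\big(\|\dot H_j\|^2-\|\dot H_w\|^2\big)+d_{0,j}^2-2d_{1,j}^2+o(1).
\end{equation}
In particular, for small $\eps$, every variation satisfies $\X^2\le C(|Q(w)|+\|w\|^2+d_1^2)$.
\end{lemma}

\begin{proof}
The convergence follows from Lemma~\ref{lem:X}. The limit $w$ is bounded and $(\Delta+2H^2)w\in L^2$ away from the poles, so $w\in W^{2,2}$. The contact conditions follow from \eqref{eq:Fz}, $L_i\dot\lambda_i\to0$ and $\dot z(x_0)=0$.

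By \eqref{eq:ham} and linearity of $K$ in $\sigma$, every term of $\partial_Y^2K(\dot Y,\dot Y)-2m\dot H^2$ contains a component of $\dot X$. So the integral of this difference over a compact set away from $x_0,x_1$ converges. In a neck,
\[
\partial_Y^2K(\dot Y,\dot Y)-2m\dot H^2=-3\sigma q\frac{y^2F}{r^5}\dot F^2+O\big(|\dot H||\dot F|+\dot F^2/r\big).
\]
By \eqref{eq:static}, replacing $\sigma,q,F,r$ in the main term by $1,q_i,\tau_i\lambda_i,\varrho$ costs another $O(\dot F^2/r)$. By \eqref{eq:Fz}, these errors integrate to at most $C\delta'+o(1)$ over $|y|\le\delta'$. Replacing $\dot F^2$ by $\dot\lambda_i^2$ costs $O(|\dot\lambda_i|+\lambda_iL_i)=o(1)$. Since $\int_\R3\lambda_iy^2\varrho^{-5}\dd y=2/\lambda_i$, a full neck contributes $-2\tau_id_i^2+O(\delta')+o(1)$. The half curve contains half of the neck at $x_0$ and all of the neck at $x_1$.

Letting $\delta'\to0$ gives \eqref{eq:Qlim}, with $Q_*(w)$ replaced by $\int\partial_Y^2K(\dot Y,\dot Y)\dd x$ on the limiting spheres. There $q=0$ and $|\dot F|\le Cr\|w\|_{W^{2,2}}$, so this integral is continuous on $W^{2,2}$. For smooth $w$ it equals $Q_*(w)$ by \eqref{eq:ham2}, because $v=0$, $\dot v=\Delta\dot H_w$, and $\dot y=\dot F=\dot q=0$ at the poles.

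If the last claim failed, we could arrange $\X_j=1$ and $Q(w_j),\|w_j\|,d_{1,j}\to0$. Then $w=0$, and \eqref{eq:Qlim} would give $\X_j\to0$.
\end{proof}

\subsection{The decay rate of the velocity}

From now on the variation is the Willmore flow, so $w=v$. Define
\[
N=-\dot V/V,\qquad\Theta=\|\dot v+Nv\|/V .
\]
By \eqref{eq:Q},
\begin{equation}\label{eq:NQ}
NV^2=-\langle v,\dot v\rangle-\frac12\int v^2\dot m\dd x=Q(v)+\int\Big(\frac12v^2\dot m+vm\,\dot n\cdot\dot X\Big)\dd x .
\end{equation}
Both integrals are $O(V\X^2)$ by Lemma~\ref{lem:X}. So Lemma~\ref{lem:Q} yields
\begin{equation}\label{eq:coerc}
\X\le C(V+|d_1|)\qquad\text{if }|N|\le1 .
\end{equation}
Applying \eqref{eq:Qlim} to $v/V$ and using \eqref{eq:orth}, we also get
\begin{equation}\label{eq:cone}
N\ge\beta-o(1)\qquad\text{if }|N|\le1\text{ and }\dot\lambda_1=0 .
\end{equation}

Because of the negative sign in \eqref{eq:Qlim}, a bound on $N$ does not control $\dot\lambda_1$. We use an auxiliary quantity for this. Fix a smooth even function $\zeta$ with integral one, supported in $\{1<|y|<2\}$. In the neck at $x_1$, put
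\[
\ell=\sqrt{\lambda_1},\qquad Z=\frac1\ell\int\zeta(y/\ell)\,v\dd y,\qquad G=\lambda_1^{-1/4}Z^2/V^2 .
\]
On the support of the integrand we have $\cos^2\theta\le C\lambda_1$, so $v=-\sgn(y)\dot z+O(\lambda_1\X)$. The constant $\dot z(x_1)$ does not contribute to $Z$, and \eqref{eq:Fz} gives
\begin{equation}\label{eq:Z}
Z=-\tfrac12L_1\dot\lambda_1+O(|\dot\lambda_1|+\ell\X).
\end{equation}

\begin{lemma}[Almost monotonicity]\label{lem:mono}
If $|N|\le1$, $G\le1$ and $\lambda_0\le\lambda_1$, then
\[
|\dot N+2\Theta^2|+|\dot G|\le CV(1+\Theta^2).
\]
\end{lemma}

\begin{proof}
Note that $V\le\M\le(2+\Theta)V$.

\emph{Step 1.} By \eqref{eq:coerc}, $\ell\X\le C(\ell V+|\dot\lambda_1|)$. So \eqref{eq:Z} and $G\le1$ give $|\dot\lambda_1|\le\lambda_1^{1/8}V$. Then $|d_0|\le\X\le C\lambda_1^{-3/8}V\le C\lambda_0^{-3/8}V$, that is, $|\dot\lambda_0|\le C\lambda_0^{1/8}L_0^{1/2}V$. Multiplying these bounds by $|\dot\lambda_i|/\lambda_i\le CL_i^2\M$ and using \eqref{eq:coerc} again, we find
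\begin{equation}\label{eq:interp}
\X^2+\sum_iL_i^2\dot\lambda_i^2/\lambda_i\le CV\M .
\end{equation}

\emph{Step 2: the estimate for $G$.} Lemma~\ref{lem:M} and \eqref{eq:lin} give $|\dot z-\dot z(x_1)|\le C\lambda_1L_1^3\M$ for $|y|\le2\ell$. Hence $|Z|\le C\lambda_1L_1^3\M$. Cauchy--Schwarz gives $|Z|\le CV/\ell$ and $|\dot Z|\le CL_1^2\M/\ell$. Therefore $|\dot G|\le C\lambda_1^{1/4}L_1^5\M^2/V^2$, and \eqref{eq:tiny} applies.

\emph{Step 3: the derivative of $NV^2$.} Fix a time $t_0$ and let $T=\dot\gamma\cdot(\cos\theta,\sin\theta)$ be the tangential speed at $t_0$. It vanishes at the ends of the half curve. The quantity $NV^2$ is independent of the parametrization, and \eqref{eq:ham2}, \eqref{eq:Q}, \eqref{eq:NQ} hold in every parametrization. So we may parametrize the flow near $t_0$ with the time-independent tangential speed $T$. This does not change first time derivatives at $t_0$.

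Differentiate \eqref{eq:NQ}. Use \eqref{eq:ham2} with $\tilde Y=\ddot Y$, together with $\partial_YB\,\ddot Y=\ddot X_x-\partial_Y^2B(\dot Y,\dot Y)$ and $n\cdot\ddot X=\dot v-\dot n\cdot\dot X$. The result is $\partial_t(NV^2)=-2\|\dot v\|^2+I_1+I_2$, where
\begin{align*}
I_1&=\int\Big(\partial_Y^3K(\dot Y,\dot Y,\dot Y)-3\dot\Pi\cdot\partial_Y^2B(\dot Y,\dot Y)\Big)\dd x,\\
I_2&=\int\Big(-v\dot v\dot m+3\partial_t(vm)\,\dot n\cdot\dot X+\tfrac12v^2\ddot m+vm(\ddot n\cdot\dot X-\dot n\cdot\ddot X)\Big)\dd x .
\end{align*}

Outside the necks, $I_1$ contributes $O(\M\X^2)$ by \eqref{eq:macro}. In the necks, $\dot y=0$, $|\dot\sigma|\le C(r|\dot H|+|\dot F|)$ and $|\partial_F^jr|\le Cr^{1-j}$. Hence
\[
|\partial_Y^3K(\dot Y,\dot Y,\dot Y)|\le C(\omega+|\dot H|)\omega^2,\qquad|\partial_Y^2B(\dot Y,\dot Y)|\le C\omega^2 .
\]
Lemma~\ref{lem:M} gives $\omega+|\dot H|+|\dot\Pi|\le C\Lambda^2\M$, and \eqref{eq:Fz} gives $\omega\le C(|\dot\lambda_i|/r+\X+r|\dot H|)$. So the $i$-th neck contributes at most
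\[
C\M\int\Lambda^2\omega^2\dd y\le C\M\big(L_i^2\dot\lambda_i^2/\lambda_i+\X^2\big).
\]
By \eqref{eq:interp}, $|I_1|\le CV\M^2$.

For $I_2$ we use the standard identities
\begin{equation}\label{eq:kin}
\sigma\dot\theta=v_x+T\theta_x,\qquad\dot\sigma=T_x-v\theta_x,\qquad\dot m=(rT)_x+2Hvm .
\end{equation}
Differentiating $n_\theta\cdot\dot X=F\dot\theta-T$ in time shows that
\[
\ddot n\cdot\dot X-\dot n\cdot\ddot X=-T\ddot\theta+\dot\theta^2(2n_{\theta\theta}\cdot\dot X-\dot F).
\]
Differentiating \eqref{eq:kin} in time and integrating by parts removes the remaining second derivatives:
\[
\int\big(\tfrac12v^2\ddot m-vmT\ddot\theta\big)\dd x=\int\big(-vv_x\dot rT+v^2\partial_t(Hvm)+(vrT)_x\dot v+(vrT^2)_x\dot\theta+vrT\dot\sigma\dot\theta\big)\dd x .
\]
Put $\Omega=\omega+\X|A|$, so that $\|\Omega\|\le C\X$. We have $|v|+|T|\le C\X$. By \eqref{eq:kin} and $T=\dot z\cos\theta+\dot r\sin\theta$, also $(|v_x|+|T_x|)/\sigma+|T|/r\le C\Omega$. Every term of $I_2$ is now bounded pointwise by $Cm(\X\Omega|\dot v|+\X^2\Omega^2+\X^3|\dot H|)$. Thus $|I_2|\le C(\X^2\M+\X^4)\le CV\M^2$.

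We have shown that $\dot N=-2\|\dot v\|^2/V^2+2N^2+O(V(1+\Theta^2))$. By \eqref{eq:NQ} and \eqref{eq:interp}, $\Theta^2=\|\dot v\|^2/V^2-N^2+O(\M)$. The claim follows.
\end{proof}

Fix $0<\eta_0<\min(\frac\beta2,\frac14)$ such that $\beta$ is the only eigenvalue of $Q_*$ in $[\beta-\eta_0,\beta+\eta_0]$.

\begin{lemma}\label{lem:approx}
If $\eps\to0$, $\Theta\to0$ and $|N-\beta|\le\eta_0$, then $N\to\beta$ and $q_i/V\to\bar q_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:M}, $\X\le C\M\le CV$. Along a subsequence, $N\to N_\infty$ and $v/V\to w\in\mathcal H$ as in Lemma~\ref{lem:Q}. We have $\|w\|=1$, and $w\perp\phi_0$ by \eqref{eq:orth}. Passing to the limit in the linearized system with \eqref{eq:macro} gives $\frac12\Delta(\Delta+2H^2)w=N_\infty w$ away from the poles. A distribution in $W^{-2,2}$ supported at a point of a surface is a multiple of the Dirac mass. So the functional $\phi\mapsto Q_*(w,\phi)-N_\infty\langle w,\phi\rangle$ on $\mathcal H$ is a multiple of $\phi(x_1-)$. It vanishes on $\phi_0$, and $\phi_0(x_1-)=2$, so it is zero. Hence $N_\infty=\beta$ and $w=\pm\phi_1$.

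Integrate \eqref{eq:noether} from $x_0$ to $x_1$, and use $D(x_1)=z(x_1)q_1+O(\lambda_1)$ and \eqref{eq:tiny}. This gives $(q_1-q_0)/V\to-\frac23a_1$ and $2q_1/V\to-2a_0-\frac23a_1$. So $q_i/V\to\bar q_i(w)$, and $q_i>0$ forces $w=\phi_1$.
\end{proof}

\section{Proof of the main results}

We begin with a gradient inequality, which sharpens and extends \cite[Theorem~3.1]{RS}.

\begin{theorem}\label{thm:grad}
There are $k_0\in\mathbb N$ and $c,C>0$ such that every $k$-symmetric figure-eight torus $f$ with $k\ge k_0$ and $\W(f)\le12\pi$ satisfies $\nabla\W(f)\not\equiv0$ and
\[
12\pi-\W(f)\le C\exp\Big(-\frac c{\A(f)\|\nabla\W(f)\|_{L^2}}\Big).
\]
\end{theorem}

\begin{proof}
We may assume that $\A(f)\|\nabla\W(f)\|_{L^2}$ is small. Rescale the curve $\gamma$ from Lemma~\ref{lem:avg} to area $24\pi$. Lemma~\ref{lem:PS} applies and gives $0<c/L_i\le q_i\le CV\le C\A(f)\|\nabla\W(f)\|_{L^2}$. The claim follows from $\W(f)\ge\W(f_\gamma)$ and \eqref{eq:PSW}.
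\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The flow preserves \eqref{eq:sym} by uniqueness, and the sign condition by continuity. By Theorem~\ref{thm:grad}, the function $E(t)=12\pi-\W(f(t))$ is positive for $t>0$ and satisfies $E\le C(\A\|\nabla\W\|_{L^2})^4$. Hence
\[
\dot E=\|\nabla\W\|_{L^2}^2\ge c\sqrt E\,\A^{-2}.
\]
Since $|\dot\A|\le2\sqrt\W\,\|\nabla\W\|_{L^2}$, Cauchy--Schwarz in time gives $\A(f(t))\le\A(f_0)+24\pi\sqrt t$. Integrating, we obtain
\[
2\sqrt{12\pi}\ge c\int_0^{T_{\max}/\A(f_0)^2}\frac{\mathrm dt}{(1+24\pi\sqrt t)^2}.
\]
The integral over $(0,\infty)$ diverges, so $T_{\max}/\A(f_0)^2$ is bounded by a universal constant.
\end{proof}

We turn to Theorem~\ref{thm:B}. First we construct a family of initial curves that crosses the unstable direction.

\begin{lemma}\label{lem:data}
Let $\eta>0$. For small $\eps>0$ there is a continuous family of smooth symmetric curves with turning number zero, parametrized by a connected set $\mathcal K$, with the following properties. Uniformly on $\mathcal K$ as $\eps\to0$, the curves lie in $\Nn_{o(1)}$ and satisfy
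\[
\beta-3\eta-o(1)\le N\le\beta+\eta,\qquad G=o(1),\qquad|q_i/V-\bar q_i|\le\bar q_i/8 .
\]
Two of the curves have $N=\beta-3\eta+o(1)$ and opposite signs of $\dot\lambda_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the prescribed velocity.} Consider elements of $\mathcal H$ of the form $-\xi(x)\sin\theta+\tilde w(x)$, where $\xi$ is smooth, supported near $x_1$ and constant on a smaller neighborhood, and $\tilde w$ is smooth, vanishes near $x_0,x_1$ and is even about $x_b$. They are dense. Indeed, a smooth axisymmetric function that vanishes at a pole does so to second order, and can be cut off there at small cost in $W^{2,2}$. Fix a smooth $\psi\ge0$, $\psi\not\equiv0$, with compact support in $(x_1,x_b)$. Approximating $\phi_1$ and adding a small multiple of $\psi$, we find such an element $w_*$ with
\[
\|w_*\|=1,\qquad w_*\perp\phi_0,\qquad\beta\le Q_*(w_*)<\beta+\eta,\qquad|\bar q_i(w_*)-\bar q_i|<\bar q_i/8 .
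\]
Define $\vartheta_0>0$ by $Q_*(w_*)-2\vartheta_0^2=\beta-3\eta$. Let $\chi$ be a cutoff function that is supported in the neck at $x_1$ and equals one near $x_1$. Measure $s$ from $x_1$. For $|\vartheta|\le\vartheta_0$ we look for a curve with
\begin{equation}\label{eq:presc}
v=\eps w,\qquad w=-\xi\sin\theta+\tilde w+\alpha\psi+\vartheta\sqrt{\lambda_1/q_1}\,\chi\,(1-s\sin\theta).
\end{equation}

\emph{Step 2: shooting from the waists.} Let $\mathbf p=(h_0,h_-,h_+,p_0,p_1,\alpha)$ range over a small closed ball about $\mathbf p_*=(1,1,-\frac12,\bar q_0(w_*),\bar q_1(w_*),0)$. Prescribe
\[
q_i=\eps p_i,\qquad L_0=\frac{h_0}{q_0},\qquad L_1=\frac{h_++h_-}{2q_1},\qquad U(x_0)=0,\qquad U(x_1)=\frac{h_+-h_-}2,
\]
as well as $y(x_i)=0$, $F(x_0)=-e^{-L_0}$ and $F(x_1)=e^{-L_1}$. Let $H(x_i)$ be the small root of $H-FH^2=-q_i$. In the parametrization of Section~\ref{sec:lin}, solve \eqref{eq:sys} with \eqref{eq:presc} from $x_0$ to $x_a$, and from $x_1$ to both $x_a$ and $x_b$. Normalize $z$ by $z(x_0)=0$ and by continuity at $x_a$.

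These solutions exist for small $\eps$. Indeed, as long as $H$ and $U$ stay bounded in a neck, $w$ is bounded and \eqref{eq:static} holds with $\eps$ in place of $V$. Then \eqref{eq:neck} gives
\[
U=U(x_i)+q_i\arsinh(y/\lambda_i)+O(|y|).
\]
With the algebraic relation in \eqref{eq:neck}, this preserves the bounds on a fixed interval $|y|\le\delta'$. As $\eps\to0$, every limit on $y\neq0$ is an elastica with $q=D=0$. Its mean curvature tends to $h_0$ at $x_0+$ and to $h_\pm$ at $x_1\pm$. The equations $q=D=0$ imply $H(F-r^2H)=0$, so $\kappa=0$. By continuous dependence, the three solutions reach $x_a$ and $x_b$ and converge, smoothly away from the waists, to quarter circles with mean curvatures $h_0,h_-,h_+$.

\emph{Step 3: closing the curve.} Let $[\,\cdot\,]$ denote the jump at $x_a$, and set
\[
\Phi_\eps(\mathbf p,\vartheta)=\big([r],\ r(x_b)-2,\ z(x_b),\ [q]/\eps,\ [D]/\eps,\ D(x_b)/\eps\big).
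\]
By Step~2 and \eqref{eq:noether}, $\Phi_\eps$ converges uniformly to a smooth map $\Phi_0(\mathbf p)$. Its first three components are
\[
h_-^{-1}-h_0^{-1},\qquad-h_+^{-1}-2,\qquad h_0^{-1}+h_-^{-1}+h_+^{-1}.
\]
For $(h_0,h_-,h_+)=(1,1,-\frac12)$, the last three are
\[
p_1-p_0+\tfrac23a_1,\qquad2p_1+2a_0+\tfrac23a_1,\qquad2p_1+8b_0+2\alpha\langle\psi,1\rangle,
\]
where $a_l,b_l$ are the coefficients of $w_*$. The condition $w_*\perp\phi_0$ reads $2a_0+\frac23a_1=8b_0$. So $\mathbf p_*$ is the only zero of $\Phi_0$, and it is nondegenerate. For small $\eps$, the maps $\Phi_\eps(\cdot,\vartheta)$ thus have no zeros on the boundary of the ball and have degree $\pm1$. By the Leray--Schauder continuation theorem \cite{LeS}, the zero set of $\Phi_\eps$ then contains a connected set $\mathcal K$ that meets both $\{\vartheta=-\vartheta_0\}$ and $\{\vartheta=\vartheta_0\}$. On $\mathcal K$ we have $\mathbf p\to\mathbf p_*$ uniformly.

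At $x_a$ we have $y=0$, $F=r$, $q=FH^2-H$ with $H$ and $F$ near $1$, and $D=zq-FU$. So at a zero of $\Phi_\eps$ the functions $X,H,U$ are continuous at $x_a$, and the pieces join smoothly. At $x_0$ and $x_b$ we have $y=z=U=0$. Reflection therefore yields a smooth symmetric curve. Since $H$ is bounded, $\W\to12\pi$, $\A\to24\pi$ and $V/\eps\to1$. The signs of $F(x_i)$ give turning number zero, and $q_i/V\to\bar q_i(w_*)$.

\emph{Step 4: the value of $N$.} The normal speed $-\sin\theta$ belongs to a translation, for which $\dot F=\dot H=0$. Next, $\dot F=1$, $\dot H=-2H^2$, $\dot z=s-\sin\theta$ solves \eqref{eq:lin} exactly and has normal speed $1-s\sin\theta$. So the variation with normal speed $w$ has $d_0=0$ and $d_1=\vartheta$, and its $\dot H$ converges strongly to $\dot H_{w_*}$. By \eqref{eq:Qlim} and \eqref{eq:NQ},
\[
N=Q_*(w_*)-2\vartheta^2+o(1),\qquad\sgn\dot\lambda_1=\sgn\vartheta .
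\]
Finally, \eqref{eq:Z} gives $|Z|\le C\lambda_1^{1/2}L_1^{3/2}V$, so $G=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We fix a small $\eta<\eta_0/4$, specified below, and then take $\eps$ small. Consider the flows starting from the curves of Lemma~\ref{lem:data}. Their initial energies are below $12\pi+\delta$. For each flow, let $[0,t_*)$ be the maximal interval on which it exists and satisfies $N>\beta-4\eta$.

\emph{Step 1: a priori bounds.} On $[0,t_*)$ we have $V(t)\le V(0)e^{-\beta t/2}$ and $|\dot\A|\le CV$. So the curves stay in $\Nn_{o(1)}$, and $\int V\dd t=o(1)$. We claim that also
\begin{equation}\label{eq:boot}
N+G\le\beta+2\eta,\qquad|q_i/V-\bar q_i|\le\bar q_i/4\qquad\text{on }[0,t_*).
\end{equation}
Both inequalities are strict at $t=0$. Suppose they hold on $[0,t']$. Then $|N|\le1$ and $G\le1$ there. By \eqref{eq:PS} and $\bar q_0<\bar q_1$, we have $L_0/L_1=(4+o(1))q_1/q_0>1$. So Lemma~\ref{lem:mono} applies, and for $0\le t_1\le t_2\le t'$ it gives
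\begin{equation}\label{eq:mono}
N(t_2)+\int_{t_1}^{t_2}\Theta^2\dd t\le N(t_1)+o(1),\qquad(N+G)(t_2)\le\beta+\eta+o(1).
\end{equation}
This improves the first inequality in \eqref{eq:boot}, and shows that $\int_0^{t'}\Theta^2\dd t\le6\eta$.

Every $t\le t'$ is therefore within distance $\sqrt\eta$ of time zero or of a time with $\Theta^2\le6\sqrt\eta$. At such times $|q_i/V-\bar q_i|\le\bar q_i/8$, by Lemmas~\ref{lem:data} and~\ref{lem:approx}, if $\eta$ is small. Lemma~\ref{lem:M} gives $|\partial_t(q_i/V)|\le C(1+\Theta)$ with $C$ independent of $\eta$. Hence $|q_i/V-\bar q_i|\le\bar q_i/8+C\sqrt\eta$ on $[0,t']$. For small $\eta$ this improves the second inequality. So \eqref{eq:boot} and \eqref{eq:mono} hold on $[0,t_*)$.

\emph{Step 2: choice of the initial curve.} Let $\mathcal K_\pm\subset\mathcal K$ be the set of parameters for which there is $t\in[0,t_*)$ with
\[
N(t)<\beta-2\eta\qquad\text{and}\qquad\pm\dot\lambda_1(t)>0 .
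\]
Both sets are relatively open, by continuous dependence on the initial data, and nonempty, by Lemma~\ref{lem:data}. After such a time $t$, we have $N<\beta-\eta$ on $[t,t_*)$ by \eqref{eq:mono}. So $\dot\lambda_1$ does not vanish there by \eqref{eq:cone}, and the two sets are disjoint. As $\mathcal K$ is connected, some parameter lies in neither. By \eqref{eq:cone} again, its flow satisfies $N\ge\beta-2\eta$ on $[0,t_*)$. Hence $t_*=T_{\max}$.

\emph{Step 3: global existence and asymptotics.} For this flow, $V(t)\ge V(0)e^{-t}$. By \eqref{eq:boot} and \eqref{eq:PS},
\begin{equation}\label{eq:LV}
c/V\le L_i\le C/V .
\end{equation}
Thus $\min r$ is bounded away from zero on bounded time intervals. Since $H$ is bounded and one principal curvature is $\cos\theta/r$, also $|A|$ is bounded on such intervals. By \cite[Theorem~1.2]{KS02}, a finite maximal time requires concentration of $\int|A|^2\dd\mu$ in arbitrarily small balls. The bound on $|A|$ and the area ratio bound exclude this, so $T_{\max}=\infty$.

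Since $V$ decays exponentially, the area converges. After a parabolic rescaling by a factor $1+o(1)$, its limit is $24\pi$. Lemma~\ref{lem:PS} now gives the convergence to the three spheres and $\W\to12\pi$ as $t\to\infty$. By Lemma~\ref{lem:mono} and \eqref{eq:mono}, $\Theta^2$ and $\dot N$ are integrable on $[0,\infty)$. So $N$ converges, and Lemma~\ref{lem:approx}, applied along times with $\Theta\to0$, identifies the limit as $\beta$. Hence $\log V=-\beta t+o(t)$, and \eqref{eq:LV} gives $\lambda_i=\exp(-e^{\beta t+o(t)})$.
\end{proof}

\section*{AI declaration}
This manuscript was written by Claude, an AI model made by Anthropic.

\end{document}
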